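\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\hm}{\mathcal{H}^{n-1}}
\newcommand{\sph}{\mathrm{S}^{n-1}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the homogeneous decomposition\\
for valuations on Lipschitz functions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colesanti, Knoerr and Pagnini proved that the continuous, dually translation
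invariant valuations on Lipschitz functions on the sphere have homogeneous
components in degrees $0$, $1$ and $2$ only. Their argument rests on Alesker's
Irreducibility Theorem. We give a short, self-contained proof by finite
differences and a partition of unity. It uses no representation theory and no
earlier result on valuations.
\end{abstract}

\section{Introduction}

A complex-valued function $\mu$ on the convex bodies of $\R^n$ is a
\emph{valuation} when $\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ for any two
bodies with convex union. Write $\Val(\R^n)$ for the continuous, translation
invariant valuations, and $\Val_k(\R^n)$ for those among them that are
homogeneous of degree $k$. The structure theory of this space begins with the
following result.

\begin{theorem}[McMullen \cite{McMullen}]\label{thm:McMullen}
$\Val(\R^n)=\bigoplus_{k=0}^n\Val_k(\R^n)$.
\end{theorem}

Several function spaces carry decompositions of this kind; see
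\cite{CLM,Knoerr} for convex functions. Our subject is the space $\lip(\sph)$
of real-valued Lipschitz functions on the unit sphere of $\R^n$, $n\ge2$,
which contains the support functions of all convex bodies. Here a
\emph{valuation} is a map $\mu\colon\lip(\sph)\to\C$ with
\[
\mu(f\vee h)+\mu(f\wedge h)=\mu(f)+\mu(h)\quad\text{for all }f,h\in\lip(\sph),
\]
where $\vee$ and $\wedge$ stand for pointwise maximum and minimum. It is
\emph{dually translation invariant} if $\mu(f+\lambda)=\mu(f)$ whenever
$\lambda$ is the restriction of a linear function, and \emph{$k$-homogeneous}
if $\mu(tf)=t^k\mu(f)$ for $t\ge0$. Continuity refers to $\tau$-convergence,
recalled in Definition~\ref{def:tau}. The continuous, dually translation
invariant valuations form a vector space $\Val(\lip(\sph))$, and the
$k$-homogeneous ones form a subspace $\Val_k(\lip(\sph))$.

Valuations on $\lip(\sph)$ were studied by Colesanti, Pagnini, Tradacete and
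Villanueva \cite{CPTV1,CPTV2}. From Theorem~\ref{thm:McMullen} they deduced a
decomposition of $\Val(\lip(\sph))$ into degrees $0,\dots,n$, and they
determined its rotation invariant elements.

\begin{theorem}[\cite{CPTV1}, Theorem 1.2]\label{thm:rotation}
The rotation invariant elements of $\Val(\lip(\sph))$ are the linear
combinations of
\[
f\mapsto1,\qquad f\mapsto\int_{\sph}f\,d\hm,\qquad
f\mapsto\int_{\sph}\big[(n-1)f^2-|\nabla f|^2\big]\,d\hm.
\]
\end{theorem}

Thus the degrees $0$, $1$ and $2$ all occur. Colesanti, Knoerr and Pagnini
showed that no others do, even without rotation invariance. This is the
theorem that we prove anew.

\begin{maintheorem}[\cite{CKP}, Theorem 1]\label{main}
Let $n\ge2$. Then
\[
\Val(\lip(\sph))=\bigoplus_{k=0}^2\Val_k(\lip(\sph)),
\]
and $\Val_k(\lip(\sph))=0$ for every $k\ge3$.
\end{maintheorem}

The only earlier proof we know of is the one in \cite{CKP}. It makes
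$\Val(\lip(\sph))$ into a continuous representation of $\mathrm{GL}(n,\R)$ and
embeds it in $\Val(\R^n)$. Alesker's Irreducibility Theorem \cite{Alesker2}
and the multiplicity one theorem of Alesker, Bernig and Schuster \cite{ABS}
then reduce the problem to showing that particular valuations on convex bodies
have no extension to $\lip(\sph)$. Theorem~\ref{thm:rotation} settles the even
case. The odd case takes a computation with area measures of cones and
Schneider's classification of simple valuations \cite{Schneider}. The same
paper also describes the smooth valuations of degrees $1$ and $2$, which we do
not discuss.

Our proof uses none of the results mentioned so far. We show directly that the
third differences of every $\mu\in\Val(\lip(\sph))$ vanish. The starting point
is that a second difference of $\mu$ is zero as soon as one increment is
linear on the support of the other. We cover the sphere by $2^n$ families of
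disjoint cubes of size about $\eps$. A smooth function can be made linear on
every cube of one family at a cost $O(\eps)$ in the Lipschitz norm, and there
is a partition of unity subordinate to the families with norm $O(\eps^{-1})$.
This construction is used twice. First, with one increment for each family, it
shows that $\mu$ is a polynomial. Second, if the degree is at least $3$, it
bounds the leading multilinear form by $O(\eps\cdot\eps\cdot\eps^{-1})$, so
that this form vanishes.

Several ingredients have precedents. The treatment of polynomials by
differences is due to Fr\'echet \cite{Frechet} and to Mazur and Orlicz
\cite{MO}; see \cite{Hepworth} for its use with valuations on convex bodies.
The vanishing of second differences with disjointly supported increments is
known as the Hammerstein property, see \cite{BDLR}. Its counterpart for convex
bodies is Alesker's theorem \cite{Alesker1} that the distributions of Goodey
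and Weil \cite{GW} are supported on the diagonal; compare \cite{Knoerr}.
Gluing Taylor polynomials over a family of cubes goes back to Whitney
\cite{Whitney}. Finally, the non-extension arguments of \cite{CPTV1,CKP}
already exploit the fact that many small bumps with disjoint supports cost no
more in the Lipschitz norm than a single one.

\section{Notations and background}

\subsection{Notations}

We write $\nabla$ for the spherical gradient, $\nabla_e$ for the Euclidean
gradient, $D^2$ for the Euclidean Hessian, and $\hm$ for the Hausdorff measure
on $\sph$. For $f\colon\sph\to\R$, we let $\tilde f(x)=|x|f(x/|x|)$,
$\tilde f(0)=0$, be its $1$-homogeneous extension. Functions on $\R^n$ are
restricted to $\sph$ without change of notation.

\subsection{Finite differences}

Let $X$ be a real vector space. For $\mu\colon X\to\C$ and $f\in X$, define
$\Delta_f\mu\colon X\to\C$ by
\[
\Delta_f\mu(u)=\mu(u+f)-\mu(u).
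\]
The operators $\Delta_f$ commute, and
\begin{equation}\label{eq:sum}
\Delta_{f+g}=\Delta_f+\Delta_g+\Delta_f\Delta_g.
\end{equation}
The equation $\Delta_f\mu=0$ says that $f$ is a \emph{period} of $\mu$. The
periods of any map form an additive group. We say that $\mu$ has \emph{degree
at most $k$} if $\Delta_{f_1}\cdots\Delta_{f_{k+1}}\mu=0$ for all
$f_1,\dots,f_{k+1}\in X$.

\begin{lemma}\label{lem:form}
Let $X$ be normed, let $k\ge1$, and let $\mu\colon X\to\C$ be continuous and
of degree at most $k$. Then $\Delta_{f_1}\cdots\Delta_{f_k}\mu$ is a constant
$M(f_1,\dots,f_k)$. The form $M$ is symmetric and $\R$-multilinear, and there
is $C>0$ such that
\[
|M(f_1,\dots,f_k)|\le C\,\|f_1\|\cdots\|f_k\|
\quad\text{for all }f_1,\dots,f_k\in X.
\]
\end{lemma}

\begin{proof}
Every vector is a period of $\Delta_{f_1}\cdots\Delta_{f_k}\mu$, so this map
is constant. The form $M$ is symmetric because the differences commute. It is
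additive in each variable by \eqref{eq:sum}, since differences of order $k+1$
vanish. It is jointly continuous, being a signed sum of the values
$\mu(\sum_{i\in I}f_i)$, $I\subset\{1,\dots,k\}$. Hence $M$ is
$\R$-multilinear and bounded near the origin, and scaling gives the estimate.
\end{proof}

\section{Lipschitz functions on $\sph$}

\subsection{Convergence in $\lip(\sph)$}

We use the norm $\|f\|_{\lip}=\|f\|_\infty+\lip(f)$, where $\lip(f)$ is the
Lipschitz constant. It satisfies $\|fg\|_{\lip}\le\|f\|_{\lip}\|g\|_{\lip}$.
If $F$ is smooth near $\sph$, integration along great circles gives
\begin{equation}\label{eq:C1}
\|F\|_{\lip}\le\max_{\sph}|F|+\frac\pi2\max_{\sph}|\nabla_eF|.
\end{equation}

\begin{definition}[\cite{CPTV1,CPTV2}]\label{def:tau}
In $\lip(\sph)$, $\tau$-convergence of $f_j$ to $f$ means that $f_j\to f$
uniformly, $\nabla f_j\to\nabla f$ almost everywhere with respect to $\hm$,
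and $\sup_j\|\nabla f_j\|_{L^\infty}<\infty$. A map
$\mu\colon\lip(\sph)\to\C$ is continuous if $\mu(f_j)\to\mu(f)$ for all such
sequences.
\end{definition}

This is continuity for the topology of $\tau$-sequentially open sets, which is
the one used in \cite{CKP}. Norm convergence implies $\tau$-convergence, so a
continuous map is also continuous for $\|\cdot\|_{\lip}$. We need the following
standard approximation, compare \cite[Section 3]{CPTV1}.

\begin{lemma}\label{lem:density}
Every $f\in\lip(\sph)$ is the $\tau$-limit of a sequence in $C^\infty(\sph)$.
\end{lemma}

\begin{proof}
The extension $\tilde f$ is Lipschitz on $\R^n$, so its standard
mollifications $F_j$ converge to it uniformly and have uniformly bounded
gradients. Let $E$ be the set of points of differentiability of $\tilde f$
that are Lebesgue points of $\nabla_e\tilde f$. Then
$\nabla_eF_j\to\nabla_e\tilde f$ on $E$. By the theorems of Rademacher and
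Lebesgue, $E$ has full measure in $\R^n$. By homogeneity it is invariant under
dilations, so it contains $\hm$-almost every point of $\sph$. Taking
tangential components of the gradients, we see that the restrictions of the
$F_j$ $\tau$-converge to $f$.
\end{proof}

\begin{corollary}\label{cor:smooth}
A continuous map $\mu\colon\lip(\sph)\to\C$ has degree at most $k$ if
$\Delta_{f_1}\cdots\Delta_{f_{k+1}}\mu=0$ for all
$f_1,\dots,f_{k+1}\in C^\infty(\sph)$.
\end{corollary}

\begin{proof}
The value of this difference at $u$ is a signed sum of the numbers
$\mu(u+\sum_{i\in I}f_i)$. Finite sums preserve $\tau$-convergence, so
Lemma~\ref{lem:density} applies.
\end{proof}

\subsection{Linearization on a grid}

Let $A=\{0,1\}^n$ and $Q=[-\frac23,\frac23]^n$. For $\eps>0$, the cubes
\[
Q_z=\eps(z+Q),\qquad z\in\Z^n,
\]
cover $\R^n$. We sort them into the $2^n$ families $\{Q_z:z\in a+2\Z^n\}$,
$a\in A$. Fix a smooth function $\beta$ supported in $Q$ with
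$\sum_{z\in\Z^n}\beta(\cdot-z)=1$, and put
\[
\beta_z(x)=\beta(x/\eps-z),\qquad\rho_a=\sum_{z\in a+2\Z^n}\beta_z.
\]
The dependence on $\eps$ is suppressed in the notation, and all $O$-estimates
refer to $\eps\to0$. The function $\beta_z$ is supported in $Q_z$, and
$\rho_a$ is a fixed smooth periodic function evaluated at $x/\eps$. Therefore
\begin{equation}\label{eq:rho}
\sum_{a\in A}\rho_a=1,\qquad\|\rho_a\|_{\lip}=O(\eps^{-1}).
\end{equation}

\begin{lemma}\label{lem:linearize}
Let $f\in C^\infty(\sph)$ and $a\in A$. For all small $\eps>0$ there is
$L_af\in C^\infty(\sph)$ such that
\begin{enumerate}
\item for each $z\in a+2\Z^n$, the function $L_af$ agrees on $Q_z\cap\sph$
with a linear function;
\item $\|f-L_af\|_{\lip}=O(\eps)$, with a constant depending on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth staircase function $\sigma\colon\R\to\R$, with $\sigma=0$ on
$[-\frac23,\frac23]$ and $\sigma(t+2)=\sigma(t)+2$. Define
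$P\colon\R^n\to\R^n$ by
\[
P(x)_i=\eps\big(a_i+\sigma(x_i/\eps-a_i)\big),\qquad i=1,\dots,n.
\]
For $z\in a+2\Z^n$, the map $P$ has the constant value $\eps z$ on $Q_z$.
Since $\sigma(t)-t$ is periodic, $P(x)-x=O(\eps)$ and $DP(x)=O(1)$ uniformly
in $x$. For small $\eps$, the function
\[
L_af(x)=\big\langle\nabla_e\tilde f(P(x)),x\big\rangle
\]
is thus defined and smooth near $\sph$, and it has the first property.

For the second, let $x\in\sph$ and $p=P(x)$. Euler's relations
$\langle\nabla_e\tilde f(x),x\rangle=\tilde f(x)$ and $D^2\tilde f(p)\,p=0$
give
\begin{align*}
(L_af-\tilde f)(x)
&=\big\langle\nabla_e\tilde f(p)-\nabla_e\tilde f(x),x\big\rangle,\\
\nabla_e(L_af-\tilde f)(x)
&=\nabla_e\tilde f(p)-\nabla_e\tilde f(x)+DP(x)^TD^2\tilde f(p)\,(x-p).
\end{align*}
As $D^2\tilde f$ is bounded near $\sph$ and $p-x=O(\eps)$, both expressions
are $O(\eps)$ uniformly on $\sph$. Now apply \eqref{eq:C1}.
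\end{proof}

\section{Valuations on Lipschitz functions on $\sph$}

The valuation property and the invariance enter the bound on the degree only
through the next lemma.

\begin{lemma}\label{lem:local}
Let $\mu\in\Val(\lip(\sph))$ and $g,h\in\lip(\sph)$. If $g$ agrees with a
linear function $\lambda$ on $\{h\ne0\}$, then $\Delta_g\Delta_h\mu=0$.
\end{lemma}

\begin{proof}
By invariance $\Delta_g\mu=\Delta_{g-\lambda}\mu$, so we may assume that
$gh=0$. If also $g,h\ge0$, then for every $u\in\lip(\sph)$
\[
(u+g)\vee(u+h)=u+g+h,\qquad(u+g)\wedge(u+h)=u,
\]
and $\Delta_g\Delta_h\mu(u)=0$ is exactly the valuation property.

In general, split $g=g_+-g_-$ and $h=h_+-h_-$ into positive and negative
parts. The previous case applies to each of the four pairs $(g_\pm,h_\pm)$.
Since periods form a group, $g$ is a period of $\Delta_{h_+}\mu$ and of
$\Delta_{h_-}\mu$. Equivalently, $h_+$ and $h_-$ are periods of $\Delta_g\mu$,
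and then so is $h$.
\end{proof}

\begin{corollary}\label{cor:key}
Let $\mu\in\Val(\lip(\sph))$, $f,h\in C^\infty(\sph)$ and $a\in A$. For all
small $\eps>0$,
\[
\Delta_{L_af}\,\Delta_{\rho_ah}\,\mu=0.
\]
\end{corollary}

\begin{proof}
On $\sph$, the function $\rho_ah$ is a finite sum of functions $\beta_zh$ with
$z\in a+2\Z^n$. By Lemma~\ref{lem:linearize}, $L_af$ is linear on the support
of each summand. So each summand is a period of $\Delta_{L_af}\mu$ by
Lemma~\ref{lem:local}, and hence so is the sum.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Polynomiality}

\begin{proposition}\label{prop:polynomial}
Every $\mu\in\Val(\lip(\sph))$ has degree at most $2^n$.
\end{proposition}

\begin{proof}
Let $h$ and $f_a$, $a\in A$, be any $2^n+1$ smooth functions. By
Corollary~\ref{cor:key} and commutativity, each $\rho_bh$, $b\in A$, is a
period of $\big(\prod_{a\in A}\Delta_{L_af_a}\big)\mu$. Their sum $h$ is then
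a period too:
\[
\Delta_h\Big(\prod_{a\in A}\Delta_{L_af_a}\Big)\mu=0.
\]
As $\eps\to0$ we have $L_af_a\to f_a$ in norm by Lemma~\ref{lem:linearize}.
The continuity of $\mu$ gives
$\Delta_h\big(\prod_{a\in A}\Delta_{f_a}\big)\mu=0$, and
Corollary~\ref{cor:smooth} finishes the proof.
\end{proof}

\subsection{Reduction to degree $2$}

\begin{proposition}\label{prop:descent}
If $\mu\in\Val(\lip(\sph))$ has degree at most $k$, where $k\ge3$, then it has
degree at most $k-1$.
\end{proposition}

\begin{proof}
Let $M$ be the $k$-linear form of Lemma~\ref{lem:form} for the norm
$\|\cdot\|_{\lip}$, and let $f_1,\dots,f_k$ be smooth. By
Corollary~\ref{cor:key}, $M$ vanishes whenever one argument is $\rho_af_3$ and
another is $L_af_1$ or $L_af_2$. Writing $f_3=\sum_a\rho_af_3$, we obtain
\[
M(f_1,\dots,f_k)
=\sum_{a\in A}M\big(f_1-L_af_1,\;f_2-L_af_2,\;\rho_af_3,\;f_4,\dots,f_k\big).
\]
By Lemma~\ref{lem:form}, Lemma~\ref{lem:linearize} and \eqref{eq:rho}, each of
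the $2^n$ terms on the right is $O(\eps\cdot\eps\cdot\eps^{-1})=O(\eps)$. The
left-hand side does not depend on $\eps$, so it is zero. Thus
$\Delta_{f_1}\cdots\Delta_{f_k}\mu=0$, and Corollary~\ref{cor:smooth} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu\in\Val(\lip(\sph))$. By Proposition~\ref{prop:polynomial} and
repeated use of Proposition~\ref{prop:descent}, $\mu$ has degree at most $2$.
By Lemma~\ref{lem:form}, the form
\[
M(f,g)=\mu(f+g)-\mu(f)-\mu(g)+\mu(0)
\]
is symmetric and $\R$-bilinear. Set
\[
\mu_0(f)=\mu(0),\qquad
\mu_2(f)=\tfrac12\big(\mu(2f)-2\mu(f)+\mu(0)\big),\qquad
\mu_1=\mu-\mu_0-\mu_2.
\]
These maps lie in $\Val(\lip(\sph))$, because $\mu$, $f\mapsto\mu(2f)$ and the
constants do. Clearly $\mu_0$ is $0$-homogeneous, and
$\mu_2(f)=\frac12M(f,f)$ is $2$-homogeneous. Moreover,
\[
\mu_1(f+g)-\mu_1(f)-\mu_1(g)=M(f,g)-M(f,g)=0,
\]
so $\mu_1$ is additive and continuous, hence $1$-homogeneous. This gives the
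decomposition, and
\[
\mu(tf)=\mu_0(f)+t\mu_1(f)+t^2\mu_2(f)\qquad\text{for }t\ge0.
\]
Comparing coefficients in $t$ shows that the decomposition is unique. If $\mu$
is $k$-homogeneous with $k\ge3$, the left-hand side equals $t^k\mu(f)$.
Dividing by $t^k$ and letting $t\to\infty$ gives $\mu(f)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alesker1} S.~Alesker, \emph{On P.~McMullen's conjecture on
translation invariant valuations}, Adv. Math. 155 (2000), 239--263.

\bibitem{Alesker2} S.~Alesker, \emph{Description of translation invariant
valuations on convex sets with solution of P.~McMullen's conjecture}, Geom.
Funct. Anal. 11 (2001), 244--272.

\bibitem{ABS} S.~Alesker, A.~Bernig, F.~E.~Schuster, \emph{Harmonic analysis
of translation invariant valuations}, Geom. Funct. Anal. 21 (2011), 751--773.

\bibitem{BDLR} C.~Brouder, N.~V.~Dang, C.~Laurent-Gengoux, K.~Rejzner,
\emph{Properties of field functionals and characterization of local
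functionals}, J. Math. Phys. 59 (2018), 023508.

\bibitem{CKP} A.~Colesanti, J.~Knoerr, D.~Pagnini, \emph{The homogeneous
decomposition of dually translation invariant valuations on Lipschitz
functions on the sphere}, arXiv:2401.05913 (2024).

\bibitem{CLM} A.~Colesanti, M.~Ludwig, F.~Mussnig, \emph{A homogeneous
decomposition theorem for valuations on convex functions}, J. Funct. Anal. 279
(2020), 108573.

\bibitem{CPTV1} A.~Colesanti, D.~Pagnini, P.~Tradacete, I.~Villanueva, \emph{A
class of invariant valuations on $\lip(S^{n-1})$}, Adv. Math. 366 (2020),
107069.

\bibitem{CPTV2} A.~Colesanti, D.~Pagnini, P.~Tradacete, I.~Villanueva,
\emph{Continuous valuations on the space of Lipschitz functions on the
sphere}, J. Funct. Anal. 280 (2021), 108873.

\bibitem{Frechet} M.~Fr\'echet, \emph{Une d\'efinition fonctionnelle des
polyn\^omes}, Nouv. Ann. Math. (4) 9 (1909), 145--162.

\bibitem{GW} P.~Goodey, W.~Weil, \emph{Distributions and valuations}, Proc.
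London Math. Soc. (3) 49 (1984), 504--516.

\bibitem{Hepworth} R.~Hepworth, \emph{Groups of convex bodies},
arXiv:2207.14021 (2022).

\bibitem{Knoerr} J.~Knoerr, \emph{The support of dually epi-translation
invariant valuations on convex functions}, J. Funct. Anal. 281 (2021), 109059.

\bibitem{MO} S.~Mazur, W.~Orlicz, \emph{Grundlegende Eigenschaften der
polynomischen Operationen. Erste Mitteilung}, Studia Math. 5 (1934), 50--68.

\bibitem{McMullen} P.~McMullen, \emph{Valuations and Euler-type relations on
certain classes of convex polytopes}, Proc. London Math. Soc. (3) 35 (1977),
113--135.

\bibitem{Schneider} R.~Schneider, \emph{Simple valuations on convex bodies},
Mathematika 43 (1996), 32--39.

\bibitem{Whitney} H.~Whitney, \emph{Analytic extensions of differentiable
functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}
\end{document}
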